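\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\evec}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Goncharov's theorem and metric structures]{Goncharov's $\Delta^0_2$ theorem fails for metric spaces and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $n \geq 2$. We construct a Polish metric space and a real Banach space, each of which has exactly $n$ computable presentations up to computable isometry and has degree of categoricity $\mathbf{0'}$. Thus, Goncharov's theorem on $\Delta^0_2$-isomorphic presentations does not extend to metric structures. We show that it also fails for computable actions of Polish groups.
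\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper belongs to the effective structure theory of metric structures, which began with work of Melnikov and Nies \cite{Melnikov.2013}, \cite{Melnikov.Nies.2013}. Much of that theory asks whether a given space is computably categorical and, if not, which oracles compute isometries between its computable presentations. For $L^p$ spaces, see \cite{McNicholl.2017}, \cite{Clanin.McNicholl.Stull.2019}, and \cite{Brown.McNicholl.2020}. Our concern is how these oracles constrain the \emph{computable dimension} of a space, that is, the number of its computable presentations up to computable isometry.

For countable structures, the matter is governed by two theorems of Goncharov. The first is that every positive integer is a computable dimension \cite{Goncharov.1980}. The second is his \emph{$\Delta^0_2$ theorem}: if two computable presentations of a structure are $\emptyset'$-computably isomorphic but not computably isomorphic, then the structure has infinite computable dimension \cite{Goncharov.1982}. The latter is the standard tool for excluding finite dimensions other than $1$ from a class of structures.

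Two extensions of the $\Delta^0_2$ theorem to the separable setting are known, and each has an extra hypothesis. Melnikov and Ng proved a version for metric spaces and used it to show that $C[0,1]$ has infinite computable dimension \cite{Melnikov.Ng.2016}. They assume that the presentations are rational-valued and \emph{limit equivalent}, so that the isometry matches distinguished points with distinguished points. Melnikov and Montalb\'an proved a version for computable actions of Polish groups \cite{Melnikov.Montalban.2018}. They place a non-highness hypothesis on the oracle that relates the two points. To our knowledge, it has remained open whether the theorem holds without such hypotheses. We show that it does not.

\begin{theorem}\label{thm:main}
Suppose $n \geq 2$.
\begin{enumerate}
\item There is a locally compact Polish metric space whose computable dimension is $n$ and whose degree of categoricity is $\mathbf{0'}$.\label{main:metric}
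\item There is a real Banach space whose computable dimension is $n$ and whose degree of categoricity is $\mathbf{0'}$.\label{main:Banach}
\item There is a computable action of a computable Polish group with an orbit whose computable points form exactly $n$ computable equivalence classes, although any two of these points are related by a $\emptyset'$-computable element of the group.\label{main:action}
\end{enumerate}
\end{theorem}

The case $n = 2$ yields the following.

\begin{corollary}\label{cor:main}
There is a Polish metric space with two computable presentations that are $\emptyset'$-computably isometric but not computably isometric, and so that every computable presentation is computably isometric to one of the two. The same is true of a Banach space and isometric isomorphisms.
\end{corollary}

Our construction shares a device with the method by which Brown and McNicholl determined the degree of categoricity of $\ell^p_n \oplus L^p[0,1]$ \cite{Brown.McNicholl.2020}. They cut a left-c.e.\ real into its increments and make these the masses of disjointly supported vectors. Each piece is computable, but an isometry onto the standard presentation must compute the total mass. Conversely, a sum of computable disjoint pieces can be computed once its mass is known.

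We use the same pieces, but we attach a cyclic group to each one so that an isometry can move any subfamily of them. Computing the isometry then amounts to computing the mass of that subfamily. If the left-c.e.\ real is Martin-L\"of random, then $\emptyset''$ computes an ultrafilter of computable sets, each of which has Turing complete mass. We then add enough automorphisms that the only surviving invariant of a presentation is a limit along this ultrafilter. No priority argument is needed.

Sections \ref{sec:back} and \ref{sec:prelim} contain background and preliminaries, including a transfer theorem from metric spaces to Banach spaces. In Section \ref{sec:translations} we build the group and prove Theorem \ref{thm:main}.\ref{main:action}. Upper bounds on dimension and degree are proven in Section \ref{sec:upper}, and the matching lower bounds in Section \ref{sec:lower}. Section \ref{sec:conclusion} lists some open questions.

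\section{Background}\label{sec:back}

Our scalars are the real numbers, and all isometries are surjective.

A \emph{presentation} $M^\#$ of a Polish metric space $M$ is a dense sequence of points of $M$, called its \emph{distinguished points}. It is \emph{computable} if the distances between these points are uniformly computable. A point $x$ is \emph{$X$-computable} if the oracle $X$ computes, from $k$, the index of a distinguished point within $2^{-k}$ of $x$. An isometry of $M_0^\#$ onto $M_1^\#$ is \emph{$X$-computable} if it sends the distinguished points of $M_0^\#$ to uniformly $X$-computable points of $M_1^\#$. Between computable presentations, such isometries are closed under composition and inversion.

A presentation of a Banach space is a linearly dense sequence of distinguished vectors, and the rational linear combinations of these are its \emph{rational vectors}. The definitions above carry over, with rational vectors in place of distinguished points and isometric isomorphisms in place of isometries. An isometric isomorphism is $X$-computable if and only if it sends the distinguished vectors to uniformly $X$-computable vectors \cite{Pour-El.Richards.1989}.

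In either setting, a space is \emph{$X$-categorical} if $X$ computes an isometry (respectively, an isometric isomorphism) between any two of its computable presentations. The least degree of such an $X$, if there is one, is the \emph{degree of categoricity} of the space.

A \emph{computable Polish group} is a Polish group together with a computable presentation in which the group operations are computable. Suppose such a group acts computably on a computably presented Polish space. Two computable points are \emph{computably equivalent} if a computable element of the group carries one to the other.

A real is \emph{left-c.e.} if it is the limit of a computable nondecreasing sequence of rationals. An oracle that computes the sum of two left-c.e.\ reals computes both of them. Throughout, \emph{random} means Martin-L\"of random. We use the following facts, all of which can also be found in \cite{Downey.Hirschfeldt.2010}.

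\begin{theorem}\label{thm:random}
\mbox{}
\begin{enumerate}
\item There is a random left-c.e.\ real in $(0,1)$ \cite{Chaitin.1975}.\label{random:exists}
\item Every random left-c.e.\ real computes $\emptyset'$ \cite{Kucera.1985}.\label{random:complete}
\item If $\alpha$ and $\beta$ are left-c.e.\ and $\alpha + \beta$ is random, then $\alpha$ or $\beta$ is random \cite{Downey.Hirschfeldt.Nies.2002}.\label{random:sum}
\end{enumerate}
\end{theorem}

Finally, we recall the Arens--Eells space \cite{Arens.Eells.1956}, \cite{Weaver.2018}. Suppose $(N, \rho)$ is a metric space of diameter at most $2$. Let $\mathcal{L}$ be the set of $1$-Lipschitz maps of $N$ into $[-1,1]$. By McShane's theorem and truncation, every $1$-Lipschitz map of a subset of $N$ into $[-1,1]$ extends to a member of $\mathcal{L}$. For a finitely supported signed measure $\mu$ on $N$, set
\begin{equation}\label{eq:sup}
\norm{\mu} = \max_{f \in \mathcal{L}} \int f \, d\mu.
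\end{equation}
By duality,
\begin{equation}\label{eq:inf}
\norm{\mu} = \inf \Big\{ \sum_k |\alpha_k| + \sum_l |\beta_l| \rho(q_l, q_l') \ :\ \mu = \sum_k \alpha_k \delta_{p_k} + \sum_l \beta_l (\delta_{q_l} - \delta_{q_l'}) \Big\}.
\end{equation}
Here the sums are finite, and their points may be taken from any finite set that carries $\mu$. The completion under this norm is the Arens--Eells space of $N$ with a base point adjoined at distance $1$ from every point. In it, $\norm{\delta_p} = 1$ and $\norm{\delta_p - \delta_q} = \rho(p,q)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries from functional analysis}

Here we attach to a metric space $M$ a Banach space from which $M$ can be recovered. Melleray used Arens--Eells spaces for this purpose in descriptive set theory \cite{Melleray.2007}. We need the recovery to be computable, so we modify both the metric space and the norm.

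Throughout this subsection, $(M,d)$ is a Polish metric space of diameter at most $\frac{1}{2}$ that has infinitely many non-isolated points. Let $N = M \times \{0,1\}$, and set
\[
\rho((x,i),(x',i')) = \begin{cases} d(x,x') & \text{if $i = i'$,} \\ 2 - d(x,x') & \text{otherwise.} \end{cases}
\]
This is a complete metric. We call $M \times \{0\}$ and $M \times \{1\}$ the \emph{sheets} of $N$. Points in the same sheet are at distance at most $\frac12$, and points in different sheets are at distance at least $\frac32$. When $p = (x,i)$, let $p^* = (x, 1-i)$. Then, for all $p, q \in N$,
\begin{equation}\label{eq:antipode}
\rho(q,p) + \rho(q,p^*) = 2.
\end{equation}

Let $Y$ be the completion of the finitely supported measures on $N$ under (\ref{eq:sup}). Let $\Delta = \{\delta_p : p \in N\}$, which is a closed subset of $Y$. Let $\tau \in Y^*$ be the total mass functional.

When $0 < \epsilon < 1$, call $\mu \in Y$ \emph{$\epsilon$-good} if there is a $\nu \in Y$ so that
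\[
\norm{\mu}, \norm{\nu} < 1 + \epsilon, \qquad \tau(\mu), \tau(\nu) > 1 - \epsilon, \qquad \norm{\mu - \nu} > 2 - \epsilon.
\]
These conditions are open in $(\mu, \nu)$.

\begin{lemma}\label{lm:good}
Every member of $\Delta$ is $\epsilon$-good, and every $\epsilon$-good vector is within $11\epsilon$ of a member of $\Delta$.
\end{lemma}

\begin{proof}
For $\mu = \delta_p$, take $\nu = \delta_{p^*}$.

Now, suppose $\nu$ witnesses that $\mu$ is $\epsilon$-good. After moving $\mu$ and $\nu$ by less than $\epsilon$, we may assume both are finitely supported. Represent $\mu$ as in (\ref{eq:inf}) with cost less than $1 + \epsilon$. Since $\sum_k \alpha_k = \tau(\mu) > 1 - \epsilon$,
\[
\sum_k (|\alpha_k| - \alpha_k) + \sum_l |\beta_l| \rho(q_l, q_l') < 2\epsilon.
\]
Hence, $\mu$ is within $2\epsilon$ of $\sum_k \alpha_k^+ \delta_{p_k}$, whose mass lies between $1 - \epsilon$ and $1 + \epsilon$. So, $\mu$ is within $3\epsilon$ of a finitely supported probability measure $\mu'$. Obtain $\nu'$ from $\nu$ in the same way. Then,
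\[
\iint \rho \, d\mu' \, d\nu' \geq \norm{\mu' - \nu'} > 2 - 7\epsilon.
\]
Thus, $\int \rho(q,p) \, d\mu'(q) > 2 - 7\epsilon$ for some $p$. By (\ref{eq:antipode}),
\[
\norm{\mu' - \delta_{p^*}} \leq \int \rho(q,p^*) \, d\mu'(q) < 7\epsilon.
\]
The three errors sum to less than $11\epsilon$.
\end{proof}

\begin{lemma}\label{lm:not.affine}
The norm of $Y$ is not affine on any nonempty open set.
\end{lemma}

\begin{proof}
Suppose $\mu$ has finite support $F$, and let $\eta > 0$. It suffices to find a unit vector $u$ so that both $\norm{\mu + \eta u}$ and $\norm{\mu - \eta u}$ exceed $\norm{\mu}$.

Choose a non-isolated point $p \notin F$ and a $\theta \in (0,1)$ so that $\theta \norm{\mu} < \eta$. Choose $q \neq p$ so that $r = \rho(p,q)$ satisfies $r \leq \theta$ and $2r \leq \theta \rho(p,p')$ for all $p' \in F$. Suppose $f \in \mathcal{L}$ attains the maximum in (\ref{eq:sup}). Set $f_\pm = (1-\theta) f$ on $F \cup \{p\}$, and set $f_\pm(q) = (1-\theta) f(p) \pm r$. Then, $|f_\pm| \leq 1$. Also, when $p' \in F$,
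\[
|f_\pm(q) - f_\pm(p')| \leq (1-\theta)\rho(p,p') + r \leq \rho(p,p') - r \leq \rho(q,p').
\]
So, $f_+$ and $f_-$ extend to members of $\mathcal{L}$. With $u = r^{-1}(\delta_q - \delta_p)$, we obtain $\norm{\mu \pm \eta u} \geq (1-\theta)\norm{\mu} + \eta > \norm{\mu}$.
\end{proof}

Let $\B(M)$ be the vector space $Y \oplus \R$ with the norm
\begin{equation}\label{eq:norm}
\norm{(\mu,t)} = \max\Big\{ \norm{\mu},\ |\tau(\mu)| + |t|,\ \tfrac12 \norm{\mu} + \tfrac54 |t| \Big\}.
\end{equation}
We identify $Y$ isometrically with $Y \oplus \{0\}$. Let $\evec = (0,1)$, $\sigma(\mu,t) = t$, and $\tau(\mu,t) = \tau(\mu)$. As functionals on $\B(M)$, $\norm{\tau} = 1$ and $\norm{\sigma} = \frac45$. Call a linear functional \emph{flat} if it agrees with the norm on a nonempty open set.

\begin{lemma}\label{lm:flat}
The flat functionals of $\B(M)$ are the four functionals $\pm\tau \pm \sigma$.
\end{lemma}

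\begin{proof}
At each of the vectors $(\pm\delta_p, \pm 1)$, the three terms of (\ref{eq:norm}) are $1$, $2$, and $\frac74$. So, these four functionals are flat.

Conversely, suppose the norm agrees with a functional $\ell$ on a nonempty open set. By shrinking this set, we may assume that one of the three terms equals the norm throughout it and that $\tau$ and $\sigma$ have constant signs on it. By Lemma \ref{lm:not.affine}, this term is the second one. Hence, $\ell = \pm\tau \pm \sigma$.
\end{proof}

\begin{lemma}\label{lm:isom.B}
Suppose $T$ is an isometric automorphism of $\B(M)$. Then, there are a sign $\varsigma$, an $i \in \{0,1\}$, and an isometry $\vartheta$ of $M$ so that $T\delta_{(x,0)} = \varsigma\, \delta_{(\vartheta(x), i)}$ for all $x \in M$.
\end{lemma}

\begin{proof}
Composition with $T$ permutes the flat functionals. It therefore permutes the nonzero midpoints of pairs of distinct flat functionals, namely $\pm\tau$ and $\pm\sigma$. Since $\norm{\tau} \neq \norm{\sigma}$, we have $\tau T = \pm\tau$ and $\sigma T = \pm\sigma$. After a change of sign, we may assume $\tau T = \tau$.

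Then, $T$ maps $Y = \ker \sigma$ onto itself, and both $T$ and $T^{-1}$ preserve $\epsilon$-goodness. By Lemma \ref{lm:good}, $T[\Delta] = \Delta$. So, $T$ induces an isometry of $N$, and this isometry maps each sheet onto a sheet.
\end{proof}

\subsection{Preliminaries from computable analysis}

We first show that $M$ and $\B(M)$ have the same effective structure theory. Suppose $M^\#$ is a presentation of $M$ with distinguished points $x_0, x_1, \ldots$. Let $\B(M^\#)$ be the presentation of $\B(M)$ whose distinguished vectors are $\evec$ and the vectors $\delta_{(x_j,i)}$.

\begin{theorem}\label{thm:transfer}
Suppose $M$ is a Polish metric space of diameter at most $\frac12$ that has infinitely many non-isolated points.
\begin{enumerate}
\item If $M^\#$ is a computable presentation of $M$, then $\B(M^\#)$ is computable.\label{transfer:1}
\item Every computable presentation of $\B(M)$ is computably isometrically isomorphic to $\B(M^\#)$ for some computable presentation $M^\#$ of $M$.\label{transfer:2}
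\item Suppose $M^\#$ and $M^+$ are computable presentations of $M$. An oracle computes an isometric isomorphism of $\B(M^\#)$ onto $\B(M^+)$ if and only if it computes an isometry of $M^\#$ onto $M^+$.\label{transfer:3}
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{transfer:1}): Let $\mu$ be a rational combination of $\delta_{p_1}, \ldots, \delta_{p_k}$, where each $p_l$ has the form $(x_j, i)$. We approximate $\norm{\mu}$ from above by using (\ref{eq:inf}) with these points and rational coefficients. We approximate it from below by using (\ref{eq:sup}) with the functions $\min\{1, \min_l (c_l + \rho(\cdot, p_l))\}$, where the $c_l$ are rationals in $[-1,1]$. Thus, (\ref{eq:norm}) is computable on rational vectors.

(\ref{transfer:2}): Fix a computable presentation $\B^\#$ of $\B(M)$. A flat functional $\ell$ agrees with the norm on some ball with rational center $v$ and rational radius $r$. So,
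\[
\ell(u) = s^{-1}(\norm{v + su} - \norm{v})
\]
whenever $s > 0$ and $s\norm{u} < r$. Hence, $\ell$ is computable on $\B^\#$. By Lemma \ref{lm:flat}, so are $\tau$ and $\sigma$.

We next compute $\evec$. Given a rational $\epsilon \in (0,1)$, search for a rational vector $v = (\mu,t)$ so that $|t - 1| < \epsilon$ and $\norm{v} < \frac54 + \epsilon$. The search succeeds since $\norm{\evec} = \frac54$. The third term of (\ref{eq:norm}) gives $\norm{\mu} < \frac92\epsilon$, and so $\norm{v - \evec} < 6\epsilon$. Therefore, the projection $v \mapsto v - \sigma(v)\evec$ onto $Y$ is computable. Applying it to the rational vectors yields a computable sequence $y_0, y_1, \ldots$ that is dense in $Y$.

The set of pairs $(l,k)$ so that $k \geq 1$ and $y_l$ is $2^{-k}$-good is c.e., since a witness can be taken from the same sequence. Given such a pair, Lemma \ref{lm:good} ensures that a search finds a $2^{-(k+1)}$-good $y_{l'}$ within $12 \cdot 2^{-k}$ of $y_l$. By iterating, we compute a member of $\Delta$ within $24 \cdot 2^{-k}$ of $y_l$. By doing so for all such pairs, we obtain a computable sequence of $\B^\#$ that lies in $\Delta$ and is dense in $\Delta$.

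Fix a term of this sequence that comes from the sheet $M \times \{0\}$. By computing distances to it, we can list all terms that come from that sheet, say $\delta_{(x_0,0)}, \delta_{(x_1,0)}, \ldots$. Then, $x_0, x_1, \ldots$ is a computable presentation $M^\#$ of $M$. By (\ref{eq:antipode}), any member of $\Delta$ whose distance from $\delta_{(x_j,0)}$ exceeds $2 - \epsilon$ is within $\epsilon$ of $\delta_{(x_j,1)}$. So, the vectors $\delta_{(x_j,1)}$ are uniformly computable in $\B^\#$ as well. Thus, the identity is a computable map of $\B(M^\#)$ onto $\B^\#$.

(\ref{transfer:3}): An isometry $\vartheta$ of $M$ induces an isometric automorphism of $\B(M)$ that fixes $\evec$ and sends $\delta_{(x,i)}$ to $\delta_{(\vartheta(x),i)}$. This map is $X$-computable if $\vartheta$ is.

Conversely, suppose $T$ is an $X$-computable isometric isomorphism of $\B(M^\#)$ onto $\B(M^+)$. Take $\varsigma$, $i$, and $\vartheta$ from Lemma \ref{lm:isom.B}. Then, $d(\vartheta(x), x') = \norm{\varsigma T\delta_{(x,0)} - \delta_{(x',i)}}$ for all $x, x' \in M$. So, $X$ computes $\vartheta$ by searching through the distinguished points of $M^+$.
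\end{proof}

We now turn to masses. For the rest of the paper, fix $n \geq 2$, and let $A = \Z/n\Z$. Fix a random left-c.e.\ real $\gamma \in (0,1)$ and a computable sequence of rationals $0 = q_0 < q_1 < \cdots$ that converges to $\gamma$. As in \cite{Brown.McNicholl.2020}, we regard the increments $w_m = q_{m+1} - q_m$ as the masses of disjoint pieces. When $S \subseteq \N$, let
\[
w(S) = \sum_{m \in S} w_m.
\]
If $S$ is computable, then $w(S)$ is left-c.e., uniformly in an index of $S$. Let $\mathcal{C}$ be the group of all computable functions from $\N$ to $A$.

\begin{lemma}\label{lm:chi}
There is a homomorphism $\chi : \mathcal{C} \rightarrow A$ with the following properties.
\begin{enumerate}
\item If $a(m) = x$ for all but finitely many $m$, then $\chi(a) = x$.\label{chi:1}
\item If $\chi(a) \neq 0$, then $w(\supp a)$ computes $\emptyset'$.\label{chi:2}
\item There is a uniformly partial computable sequence $u_0, u_1, \ldots$ of $A$-valued functions, each with an initial segment of $\N$ as its domain, whose total members are exactly the elements of $\ker \chi$.\label{chi:3}
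\end{enumerate}
\end{lemma}

\begin{proof}
A real $\alpha$ is random if and only if it avoids some level of a universal Martin-L\"of test. If $\alpha$ is left-c.e.\ and $r, r'$ are rational, then `$\alpha \leq r$ or $\alpha \geq r'$' is a $\Pi^0_2$ statement. So, the randomness of $w(S)$ is a $\Sigma^0_3$ property of an index of a computable set $S$. That is, it is c.e.\ in $\emptyset''$.

Let $\psi_0, \psi_1, \ldots$ be an effective list of the partial computable functions from $\N$ to $A$. Using $\emptyset''$, we compute indices of computable sets $\N = S_0 \supseteq S_1 \supseteq \cdots$ so that each $w(S_e)$ is random. If $\psi_e$ is not total, let $S_{e+1} = S_e$. Otherwise, by Theorem \ref{thm:random}.\ref{random:sum}, $w(S_e \cap \psi_e^{-1}\{x\})$ is random for some $x \in A$. Search for such an $x$, and let $S_{e+1} = S_e \cap \psi_e^{-1}\{x\}$.

Each $S_e$ is infinite since $w(S_e)$ is irrational. Each $a \in \mathcal{C}$ is constant on some $S_e$; let $\chi(a)$ be this constant. Since the sets are nested and infinite, $\chi$ is a well-defined homomorphism that satisfies (\ref{chi:1}).

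If $\chi(a) \neq 0$, then $S_e \subseteq \supp a$ for some $e$. So, $w(\supp a)$ is the sum of $w(S_e)$ and another left-c.e.\ real. It therefore computes $w(S_e)$, and (\ref{chi:2}) follows from Theorem \ref{thm:random}.\ref{random:complete}.

The set $E$ of all $e$ so that $\psi_e$ is total and $\chi(\psi_e) = 0$ is computable from $\emptyset''$. So, there is a computable relation $R$ so that
\[
e \in E \iff \exists x\, \forall y\, \exists z\ R(e,x,y,z).
\]
When $k = \langle e,x \rangle$, let $u_k(m) = \psi_e(m)$ provided that, for each $y \leq m$, $\psi_e(y)$ converges and $R(e,x,y,z)$ holds for some $z$. Otherwise, $u_k(m)$ diverges. This sequence satisfies (\ref{chi:3}).
\end{proof}

\section{Complexity of translations}\label{sec:translations}

Here we construct a group $G$ and a homomorphism $\pi$ on $G$, and we determine how hard it is to compute a preimage of a computable point under $\pi$. Both the upper and the lower bounds will be read off from this result.

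Let $Q = \{(k,m) \in \N^2 : k \leq m\}$, and let $D = \{(k,m) \in Q : u_k(m) \text{ converges}\}$. Let $G$ be the group, under pointwise addition, of all triples $g = (a,b,c)$ so that
\begin{itemize}
\item $a : \N \rightarrow A$ is arbitrary,
\item $b : \N \rightarrow A$ has finite support, and
\item $c : Q \rightarrow A$ has support included in $D$.
\end{itemize}
The \emph{mass} of $g$ is
\begin{equation}\label{eq:mass}
|g| = w(\supp a) + \#\supp b + \sum_{(k,m) \in \supp c} 2^{-k-m}.
\end{equation}
We also regard $g$ as a single function on the disjoint union $I = \N \sqcup \N \sqcup Q$. Then, $|g| = \sum_{g(i) \neq 0} \lambda_i$, where $\{\lambda_i\}_{i \in I}$ is a computable family of rationals in $(0,1]$.

The metric $|g - g'|$ on $G$ is complete and has no isolated points. The subgroup defined by $b = 0$ is open, and it is compact because the remaining weights are summable. The finitely supported elements of $G$ form a dense c.e.\ set. With these as distinguished points, $G$ is a computable Polish group.

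A member of $G$ may be computable as a function on $I$ without being a computable point of $G$. As with the sums of disjointly supported vectors in \cite{Brown.McNicholl.2020}, what is missing is the mass.

\begin{lemma}\label{lm:mass}
An element $g$ is an $X$-computable point of $G$ if and only if $X$ computes both the function $g$ and the real $|g|$. Both directions are uniform.
\end{lemma}

\begin{proof}
If $|g - g'| < \lambda_i$, then $g(i) = g'(i)$. Also, $|g|$ and $|g'|$ differ by at most $|g - g'|$. This proves one direction.

For the other, let $g'$ agree with $g$ on a finite subset of $I$ and vanish elsewhere. Then, $g'$ is a distinguished point, and $|g - g'| = |g| - |g'|$. So, $X$ can enlarge the finite set until this difference is as small as required.
\end{proof}

If $g = (a,b,c)$ is a computable function, then the last two terms of (\ref{eq:mass}) are computable reals. In this case, Lemma \ref{lm:mass} gives
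\begin{equation}\label{eq:degree}
\text{$g$ is an $X$-computable point} \iff \text{$X$ computes $w(\supp a)$.}
\end{equation}

Let $J = \N \sqcup Q$, and let $H = A^J$ with the product topology. Define a homomorphism $\pi : G \rightarrow H$ by $\pi(a,b,c) = (z,\zeta)$, where
\begin{equation}\label{eq:pi}
z(m) = a(m) + \sum_{k\, :\, (k,m) \in D} c(k,m)\, u_k(m), \qquad \zeta(k,m) = b(k) - c(k,m).
\end{equation}
The sum can be evaluated from $c$, since $u_k(m)$ converges whenever $c(k,m) \neq 0$. Each value $\pi(g)(j)$ depends only on the restriction of $g$ to a finite set that is computable from $j$. So, from $j \in J$ we can compute a rational $\epsilon_j \in (0,1]$ so that
\begin{equation}\label{eq:modulus}
\pi(g)(j) \neq 0 \implies |g| \geq \epsilon_j.
\end{equation}
In particular, $\pi$ is a computable map. Let $K$ be the group of all computable functions in $\pi[G]$.

\begin{theorem}\label{thm:translations}
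There is a surjective homomorphism $\overline{\chi} : K \rightarrow A$ so that the following hold for every $h \in K$.
\begin{enumerate}
\item Every $g \in \pi^{-1}\{h\}$ is a $\emptyset'$-computable point of $G$.\label{tr:1}
\item If $\overline{\chi}(h) = 0$, then some $g \in \pi^{-1}\{h\}$ is a computable point of $G$.\label{tr:2}
\item If $\overline{\chi}(h) \neq 0$, then every oracle that computes a point of $\pi^{-1}\{h\}$ computes $\emptyset'$.\label{tr:3}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $g = (a,b,c)$ and $\pi(g) = (z,\zeta)$ is computable. The function $b$ is computable since it has finite support. By (\ref{eq:pi}), $c$ is then computable, and hence so is $a$. Thus, $g$ is a computable function, and $w(\supp a)$ is left-c.e. So, (\ref{tr:1}) follows from (\ref{eq:degree}).

We claim that $\chi(a) = 0$ if $\pi(g) = 0$. For, in this case $c(k,m) = b(k)$ whenever $k \leq m$. If $b(k) \neq 0$, it follows that $u_k(m)$ converges for all $m \geq k$. So, $u_k$ is total, and $\chi(u_k) = 0$. Moreover, for all sufficiently large $m$,
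\[
a(m) = -\sum_{k \in \supp b} b(k)\, u_k(m).
\]
The claim now follows from Lemma \ref{lm:chi}.\ref{chi:1}.

By the claim, we may define a homomorphism on $K$ by $\overline{\chi}(\pi(a,b,c)) = \chi(a)$. It is surjective, since we can take $a$ to be any constant and $b = c = 0$. Statement (\ref{tr:3}) follows from (\ref{eq:degree}) and Lemma \ref{lm:chi}.\ref{chi:2}.

For (\ref{tr:2}), suppose $h = \pi(g)$, where $g = (a,b,c)$ and $\chi(a) = 0$. Choose $k$ so that $a = u_k$. Let $g' = (a',b',c')$ be zero except for the values
\[
a'(m) = -u_k(m) \quad (m \geq k), \qquad b'(k) = 1, \qquad c'(k,m) = 1 \quad (m \geq k).
\]
Since $u_k$ is total, $g' \in G$. By (\ref{eq:pi}), $\pi(g') = 0$. So, $\pi(g + g') = h$. Since $a + a'$ has finite support, $g + g'$ is a computable point by (\ref{eq:degree}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.\ref{main:action}]
Let $G$ act on $H$ by $g \cdot h = h + \pi(g)$. This action is computable, and $K$ is the set of computable points in the orbit of $0$. By Theorem \ref{thm:translations}, any two points $h, h' \in K$ are related by a $\emptyset'$-computable element of $G$, and they are computably equivalent if and only if $\overline{\chi}(h) = \overline{\chi}(h')$.
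\end{proof}

\section{Upper bound results}\label{sec:upper}

We now encode the action in a metric space and show that every computable presentation of this space comes from a point of $K$.

When $x \in A$, let $[x] \in \{0, \ldots, n-1\}$ be its representative. Fix a computable injection $r : I \sqcup (J \times A) \rightarrow \N$. For each $h \in H$, we define a metric space $M_h$. Its points are the elements of $G$ together with new points
\[
o, \qquad s_{i,x} \quad (i \in I,\ x \in A), \qquad t_{j,x} \quad (j \in J,\ x \in A).
\]
When $g, g' \in G$, set
\begin{align*}
d(g,g') &= \frac{|g - g'|}{1 + |g - g'|}, & d(o,g) &= 4,\\
d(g,s_{i,x}) &= 2 + \frac{\lambda_i}{2n}\,[x - g(i)], & d(o,s_{i,x}) &= 2 + 2^{-r(i)},\\
d(g,t_{j,x}) &= 2 + \frac{\epsilon_j}{2n}\,[x - \pi(g)(j) - h(j)], & d(o,t_{j,x}) &= 2 + 2^{-r(j,x)}.
\end{align*}
All other pairs of distinct points are at distance $2$. Thus, the points $s_{i,x}$ record the coordinates of $g$ up to translation, while the points $t_{j,x}$ record those of $\pi(g) + h$ exactly.

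We check the triangle inequality. It holds on $G$, and every distance between distinct points that are not both in $G$ lies in $[2,4]$. So, it suffices to show that $|d(g,y) - d(g',y)| \leq d(g,g')$ when $g, g' \in G$ and $y \notin G$. If $y = s_{i,x}$, then the left side is less than $\lambda_i/2$. It is zero unless $g(i) \neq g'(i)$, in which case $d(g,g') \geq \lambda_i/2$. The case $y = t_{j,x}$ follows in the same way from (\ref{eq:modulus}), and the case $y = o$ is trivial.

Hence, $M_h$ is a locally compact Polish metric space of diameter $4$, and $G$ is its set of non-isolated points. The \emph{standard presentation} of $M_h$ lists the isolated points and the finitely supported elements of $G$. It is computable if $h$ is computable. Let $M = M_0$.

\begin{theorem}\label{thm:upper}
The space $M$ is $\emptyset'$-categorical, and its computable dimension is at most $n$.
\end{theorem}

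The proof rests on two lemmas. When $g \in G$, let $\Theta_g$ be the bijection that fixes $o$ and each $t_{j,x}$, sends $s_{i,x}$ to $s_{i,x + g(i)}$, and sends each $p \in G$ to $p + g$.

\begin{lemma}\label{lm:isometries}
The isometries of $M_h$ onto $M_{h'}$ are precisely the maps $\Theta_g$ so that $\pi(g) = h - h'$. If $h$ and $h'$ are computable, then such a map is $X$-computable between the standard presentations if and only if $g$ is an $X$-computable point of $G$.
\end{lemma}

\begin{proof}
It is immediate from the definition of the metric that each of these maps is an isometry.

Suppose $\Theta$ is an isometry of $M_h$ onto $M_{h'}$. It preserves the set $G$ of non-isolated points. It fixes $o$, which is the only point at distance $4$ from a point of $G$. By considering distances from $o$, we see that $\Theta$ fixes each $t_{j,x}$ and preserves each set $\{s_{i,x} : x \in A\}$.

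Let $g = \Theta(0)$. Since $d(g, \Theta(s_{i,x})) = d(0, s_{i,x})$, we have $\Theta(s_{i,x}) = s_{i,x+g(i)}$. So, when $p \in G$,
\[
d(\Theta(p), s_{i,p(i)+g(i)}) = d(p, s_{i,p(i)}) = 2.
\]
This forces $\Theta(p)(i) = p(i) + g(i)$. Therefore, $\Theta = \Theta_g$. By comparing the distances from $0$ and from $g$ to the points $t_{j,0}$, we obtain $h = \pi(g) + h'$.

If $X$ computes $\Theta_g$, then it computes $g = \Theta_g(0)$. If $X$ computes the point $g$, then it computes translation by $g$ and, by Lemma \ref{lm:mass}, each $g(i)$. So, it computes $\Theta_g$.
\end{proof}

In particular, $M_h$ is isometric to $M$ whenever $h \in K$. We may therefore regard its standard presentation as a computable presentation of $M$.

\begin{lemma}\label{lm:normal.form}
Every computable presentation of $M$ is computably isometric to the standard presentation of $M_h$ for some $h \in K$.
\end{lemma}

\begin{proof}
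Let $M^\#$ be a computable presentation of $M$. Every isolated point is a distinguished point of $M^\#$. Since $G$ is open in $M$, some $g \in G$ is distinguished as well. Fix indices of $o$ and $g$.

The distance from $o$ to any point is $0$, $4$, or of the form $2 + 2^{-k}$. Each of these values is effectively isolated from the others. So, given a distinguished point $y$, we can determine $d(o,y)$ exactly. This tells us whether $y \in G$, whether $y = o$, whether $y = t_{j,x}$ (and for which $j$ and $x$), or whether $y = s_{i,x}$ (and for which $i$). In the last case, $d(g,y)$ determines $x - g(i)$. By searching, we can therefore compute indices of $t_{j,x}$ and of $s_{i,g(i)}$ from $i$, $j$, and $x$.

Let $h = \pi(g)$. The distance $d(g,t_{j,0})$ determines $h(j)$, and so $h \in K$. By Lemma \ref{lm:isometries}, $\Theta_{-g}$ is an isometry of $M$ onto $M_h$. We claim it is a computable map of $M^\#$ onto the standard presentation of $M_h$. The previous paragraph shows how to compute it on isolated points. Suppose $p \in G$ is a distinguished point of $M^\#$. Then, $d(p, s_{i,g(i)})$ determines $(p - g)(i)$, and $d(p,g)$ determines the mass $|p - g|$. By Lemma \ref{lm:mass}, $p - g$ is a computable point of $G$, uniformly in the index of $p$.
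\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lm:normal.form}, we need only consider the standard presentations of $M_h$ and $M_{h'}$ for $h, h' \in K$. By Lemma \ref{lm:isometries} and Theorem \ref{thm:translations}.\ref{tr:1}, these are $\emptyset'$-computably isometric. If $\overline{\chi}(h) = \overline{\chi}(h')$, then they are computably isometric by Theorem \ref{thm:translations}.\ref{tr:2}. Finally, $\overline{\chi}$ takes only $n$ values.
\end{proof}

\section{Lower bound results}\label{sec:lower}

We show that the bounds of Section \ref{sec:upper} are attained, first for $M$ and then for the Banach space built from it.

\subsection{The metric case}

Together with Theorem \ref{thm:upper}, the following proves Theorem \ref{thm:main}.\ref{main:metric}.

\begin{theorem}\label{thm:lower.metric}
There are $n$ computable presentations of $M$ so that every oracle that computes an isometry between two different ones computes $\emptyset'$.
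\end{theorem}

\begin{proof}
For each $x \in A$, choose $h_x \in K$ so that $\overline{\chi}(h_x) = x$. Suppose $x \neq x'$, and suppose $X$ computes an isometry between the standard presentations of $M_{h_x}$ and $M_{h_{x'}}$. By Lemma \ref{lm:isometries}, $X$ computes a point $g$ of $G$ so that $\pi(g) = h_x - h_{x'}$. Since $\overline{\chi}(h_x - h_{x'}) \neq 0$, Theorem \ref{thm:translations}.\ref{tr:3} implies that $X$ computes $\emptyset'$.
\end{proof}

All distances between the distinguished points of these presentations are rational. However, an isometry between two of them must send $0$ to an element of infinite support, which is not a distinguished point. This is why the theorem of Melnikov and Ng does not apply.

\subsection{The Banach space case}

Let $M'$ be $M$ with all distances divided by $8$. Then, $M'$ has diameter $\frac12$ and infinitely many non-isolated points. Rescaling changes neither the computable presentations nor the isometries. The following completes the proof of Theorem \ref{thm:main}.

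\begin{theorem}\label{thm:lower.Banach}
The Banach space $\B(M')$ has computable dimension $n$ and degree of categoricity $\mathbf{0'}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:transfer}.\ref{transfer:1} to the presentations in Theorem \ref{thm:lower.metric}. We obtain $n$ computable presentations of $\B(M')$. By Theorem \ref{thm:transfer}.\ref{transfer:3}, every oracle that computes an isometric isomorphism between two different ones computes $\emptyset'$. So, the dimension is at least $n$, and $\B(M')$ is $X$-categorical only if $X$ computes $\emptyset'$.

On the other hand, by Theorem \ref{thm:transfer}.\ref{transfer:2}, every computable presentation of $\B(M')$ is computably isometrically isomorphic to one that is induced by a computable presentation of $M'$. By Theorems \ref{thm:upper} and \ref{thm:transfer}.\ref{transfer:3}, $\B(M')$ is therefore $\emptyset'$-categorical and has dimension at most $n$.
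\end{proof}

\section{Conclusion}\label{sec:conclusion}

A $\emptyset'$-categorical countable structure has computable dimension $1$ or $\omega$. We have shown that for metric spaces, Banach spaces, and orbits of Polish groups, every finite dimension is compatible with $\emptyset'$-categoricity. A $\Delta^0_2$ isomorphism of countable structures settles on each element after finitely many changes. By contrast, our isometries displace a point through infinitely many small moves, each of which is computable but whose total mass is not.

The isometries between our inequivalent presentations are Turing complete, while the theorem of Melnikov and Montalb\'an concerns non-high oracles. The degrees in between are not covered by either result.

\begin{question}
Is every high c.e.\ degree the degree of categoricity of a Polish metric space of finite computable dimension?
\end{question}

The proof of Theorem \ref{thm:translations} uses the finiteness of the support of $b$, and for this reason $M$ is not compact. Also, our Banach space is far from a classical one. So, we ask the following.

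\begin{question}
Is there a compact metric space whose computable dimension, up to isometry, is finite and greater than $1$?
\end{question}

\begin{question}
Can the Banach space in Theorem \ref{thm:main} be chosen to be a subspace of $L^p[0,1]$ for some $1 \leq p < \infty$?
\end{question}

\end{document}
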